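\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\Cth}{\mathcal{C}_{\theta}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[The even capillary $L_p$-Christoffel--Minkowski theorem]
{A short proof of the even capillary $L_p$-Christoffel--Minkowski theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Hu and Ivaki on the existence and uniqueness of even solutions to the capillary $L_p$-Christoffel--Minkowski problem for $1\leq k<n$ and $1<p<k+1$. The non-collapsing estimate comes from the maximum principle, applied to a single linear coordinate of the hypersurface. Two more maximum principle arguments, an integration by parts and the continuity method complete the proof.
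\end{abstract}
\maketitle

\section{Introduction}
The Christoffel--Minkowski problem asks for a convex body with a given $k$-th area measure. Its $L_p$ version, which goes back to Lutwak \cite{Lut93}, leads for smooth data to the equation
\[
\sigma_k(\tau[h])=h^{p-1}\phi\quad\text{on }\Sn,\qquad \tau[h]:=\nabla^2h+hg,
\]
where $h$ is the support function and $g$ is the round metric. For $k<n$, strictly convex solutions were found under a convexity assumption on $\phi^{-1/(p+k-1)}$ by Guan--Ma \cite{GM03} for $p=1$, by Hu--Ma--Shen \cite{HMS04} for $p\geq k+1$, and by Guan--Xia \cite{GX18} for $1<p<k+1$ and even $\phi$.

For hypersurfaces in $\overline{\R^{n+1}_+}=\{x_{n+1}\geq0\}$ that meet the boundary hyperplane at a constant angle $\theta$, the equation is posed on the cap
\[
\Cth=\{\zeta\in\overline{\R^{n+1}_+}:|\zeta+\cos\theta\,e_{n+1}|=1\},
\]
with a Robin condition in the direction of the outward unit conormal $\mu$. The case $p=1$ was treated by Hu--Ivaki--Scheuer \cite{HIS25} and Mei--Wang--Weng \cite{MWW25}. Call a function or a hypersurface \emph{even} if it is invariant under $(x',x_{n+1})\mapsto(-x',x_{n+1})$. The purpose of this paper is to give a simpler proof of the following theorem of Hu and Ivaki \cite[Thm. 1.1]{HI25}.

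\begin{theorem}\label{thm:main}
Let $1\leq k<n$, $1<p<k+1$ and $\theta\in(0,\pi/2)$. Let $\phi\in C^\infty(\Cth)$ be positive and even, and assume that $\psi:=\phi^{-\frac1{p+k-1}}$ satisfies
\begin{equation}\label{eq:psi}
\tau[\psi]\geq0\quad\text{in }\Cth,\qquad \nabla_\mu\psi\leq\cot\theta\,\psi\quad\text{on }\partial\Cth.
\end{equation}
Then there is exactly one even, strictly convex, capillary hypersurface $\Sigma\subset\overline{\R^{n+1}_+}$ with contact angle $\theta$ whose capillary support function $s$ satisfies
\begin{equation}\label{eq:main}
\left\{
\begin{aligned}
\sigma_k(\tau[s])&=s^{p-1}\phi&&\text{in }\Cth,\\
\nabla_\mu s&=\cot\theta\,s&&\text{on }\partial\Cth.
\end{aligned}
\right.
\end{equation}
\end{theorem}

The main difficulty is the positive lower bound for $s$. In \cite{HI25} it is obtained by studying the area measures of lower-dimensional Hausdorff limits. Hu and Ivaki \cite{HI26} later found a second route, which is the closest to ours. Extending their work \cite{HI24} on the closed case, they prove
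\[
|\nabla s|^2\leq Cs^\gamma(\max s)^{2-\gamma},\qquad 0<\gamma<2(p-1)/k,
\]
by a long computation with a weighted test function that is quadratic in the gradient. Bounds for $s$ then follow from a lemma of Guan \cite{Gua23} and a Monge--Amp\`ere barrier, or from the capillary John ellipsoid theorem used by Hu--Hu--Yang \cite{HHY26}.

We keep their idea of comparing first derivatives with a small power of $s$, but use a test function that is \emph{linear} in the derivatives. Let $X$ be the position vector of $\Sigma$ and let $y$ be one fixed unit normal of $\Sigma$. The function $\ip Xy$ satisfies a linear equation in the interior, and its conormal derivative has the right sign because the cap is convex. This bounds $\ip Xy/s^\beta$, for $\beta=(p-1)/2k$, in a few lines. Evaluating the bound at one point gives $\max s\leq C\min s$.

The remaining steps are also shortened, by methods credited where they are used. A barrier gives a direct lower bound for the principal radii, in place of the constant rank theorem. As in \cite{GX18}, we use the continuity method. It starts from a spherical cap and keeps $p$ fixed, so neither degree theory nor the existence theorem for $p=1$ is needed. Uniqueness and openness follow from one integration by parts, without the Alexandrov--Fenchel inequality. We quote only the description of capillary hypersurfaces by support functions, classical properties of $\sigma_k$, and standard elliptic theory.

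Section \ref{sec:prelim} collects notation and basic identities. The non-collapsing estimate is proved in Section \ref{sec:noncollapsing}. The principal radii are bounded from above in Section \ref{sec:regularity} and from below in Section \ref{sec:convexity}. Section \ref{sec:existence} contains the proof of Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}
From now on we identify $\Cth$, by a vertical translation, with $\{x\in\Sn:x_{n+1}\geq\cos\theta\}$. Tensors are written in orthonormal frames.

\begin{enumerate}[(1)]
\item \textbf{Capillary functions.} At $x\in\partial\Cth$ we have $\sin\theta\,\mu=\cos\theta\,x-e_{n+1}$. Hence
\begin{equation}\label{eq:cap}
\ip{\mu}{y}\leq-\cot\theta\,(1-\ip xy)\leq0\qquad\text{for all }y\in\Cth.
\end{equation}
A function $u$ is \emph{capillary} if $\nabla_\mu u=\cot\theta\,u$ on $\partial\Cth$. An example is $\ell:=1-\cos\theta\,x_{n+1}>0$, for which $\tau[\ell]=g$. For $e_\alpha$ tangent to $\partial\Cth$ we have $\nabla_{e_\alpha}\mu=\cot\theta\,e_\alpha$, so differentiating the boundary condition gives $\tau[u](\mu,e_\alpha)=0$. Thus $\mu$ is an eigenvector of $\tau[u]$, and at boundary points we always use an eigenframe that contains $\mu$. For every smooth $u$, the tensor $\nabla\tau[u]$ is totally symmetric.

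\item \textbf{Capillary hypersurfaces.} A smooth capillary hypersurface $\Sigma$ is \emph{strictly convex} if it bounds a convex body together with $\{x_{n+1}=0\}$ and has positive definite second fundamental form. Its Gauss map is then a diffeomorphism onto $\Cth$. If $X$ denotes the inverse map, the capillary support function is $s(x)=\ip{X(x)}x$. The assignment $\Sigma\mapsto s$ is a bijection onto the set of smooth capillary functions with $\tau[s]>0$, and $X=\nabla s+sx$; see \cite[Lem. 2.2, Lem. 2.4, Prop. 2.6]{MWWX25} and \cite[Sec. 2]{HIS25}. Since $\Sigma$ is convex and lies in the half-space,
\begin{equation}\label{eq:support}
X_{n+1}\geq0,\qquad\ip{X(x)}y\leq s(y)\quad\text{for all }x,y\in\Cth.
\end{equation}
The hypersurface is even if and only if $s$ is even. In that case $\nabla s(e_{n+1})=0$, so the interior point $X(e_{n+1})$ of $\Sigma$ equals $He_{n+1}$, where $H:=s(e_{n+1})$. By \eqref{eq:support},
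\begin{equation}\label{eq:even}
s\geq H\cos\theta>0.
\end{equation}

\item \textbf{The function $F=\sigma_k^{1/k}$.} On the cone $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$ of symmetric matrices, $F$ is smooth, $1$-homogeneous and concave, and $\dot F=(F^{ij})$ is positive definite. In particular,
\begin{equation}\label{eq:garding}
F^{ij}(A)B_{ij}\geq F(B)\quad\text{for }A,B\in\Gamma_k,\qquad\tr\dot F\geq F(I)\geq1.
\end{equation}
The function $A\mapsto1/F(A^{-1})=(\sigma_n/\sigma_{n-k})^{1/k}(A)$ is concave on positive definite matrices; see \cite[Sec. 2]{And07}. Differentiate it twice along the line $A^{-1}-tA^{-1}BA^{-1}$, whose inverse is $A+tB+t^2BA^{-1}B+O(t^3)$. This gives, at any $A>0$ and for any symmetric $B$,
\begin{equation}\label{eq:inverse}
\ddot F(B,B)+2\dot F(BA^{-1}B)\geq2\dot F(B)^2/F.
\end{equation}
\end{enumerate}

By a \emph{solution} we mean a smooth function $s>0$ with $\tau[s]>0$ that satisfies \eqref{eq:main}. By (2), Theorem \ref{thm:main} says that there is exactly one even solution. We write $\tau=\tau[s]$ and put the equation in the form
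\[
F(\tau)=f,\qquad f:=s^a\phi^{1/k}=s^a\psi^{-1-a},\qquad a:=\frac{p-1}k\in(0,1).
\]
Set $L:=F^{ij}\nabla^2_{ij}$. The letter $C$ denotes positive constants that depend only on $n,k,p,\theta$ and on a bound for some $C^m$ norm of $\log\phi$.

The following identities are known; see \cite[Sec. 3]{HIS25} for those on the boundary.

\begin{lemma}
Let $s$ be a solution. In a frame that diagonalizes $\tau$ at a given point,
\begin{equation}\label{eq:Ltau}
L\tau_{11}=\nabla^2_{11}f-f+\tau_{11}\tr\dot F-\ddot F(\nabla_1\tau,\nabla_1\tau).
\end{equation}
At a boundary point, for each frame vector $e_\alpha\neq\mu$,
\begin{align}
\nabla_\mu\tau_{\alpha\alpha}&=\cot\theta\,(\tau_{\mu\mu}-\tau_{\alpha\alpha}),\label{eq:tangential}\\
F^{\mu\mu}\nabla_\mu\tau_{\mu\mu}&=\nabla_\mu f+\cot\theta\,(f-\tau_{\mu\mu}\tr\dot F).\label{eq:normal}
\end{align}
\end{lemma}

\begin{proof}
The symmetry of $\nabla\tau$ and the Ricci identity give $\nabla^2_{ii}\tau_{11}=\nabla^2_{11}\tau_{ii}+\tau_{11}-\tau_{ii}$. Combining this with $F^{ij}\tau_{ij}=f$ and the twice differentiated equation gives \eqref{eq:Ltau}. Differentiating $\tau(\mu,e_\alpha)=0$ in the direction $e_\alpha$ gives $\nabla_\alpha\tau_{\mu\alpha}+\cot\theta\,(\tau_{\alpha\alpha}-\tau_{\mu\mu})=0$, which is \eqref{eq:tangential}. Substituting \eqref{eq:tangential} into $\sum_iF^{ii}\nabla_\mu\tau_{ii}=\nabla_\mu f$ gives \eqref{eq:normal}.
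\end{proof}

\section{Non-collapsing Estimates}\label{sec:noncollapsing}
Let $s$ be a solution, and set $M:=\max_{\Cth}s$ and $\beta:=a/2$.

\begin{lemma}\label{lem:key}
For all $x,y\in\Cth$ we have $\ip{X(x)}y\leq CM^{1-\beta}s(x)^\beta$.
\end{lemma}

\begin{proof}
Fix $y$, and put $l(x):=\ip xy$ and $v:=\ip Xy=\ip{\nabla s}{\nabla l}+sl$. Since $\nabla^2l=-lg$,
\[
\nabla_iv=\tau_{ij}\nabla_jl,\qquad\nabla^2_{ij}v=\nabla_m\tau_{ij}\nabla_ml-l\tau_{ij}.
\]
Therefore
\[
Lv=\ip{\nabla f}{\nabla l}-lf=f\Bigl(\frac{av}s-(1+a)l+\frac1k\ip{\nabla\log\phi}{\nabla l}\Bigr)\geq f\Bigl(\frac{av}s-C\Bigr).
\]
Also, $Ls=f-s\tr\dot F\leq f$ and $0<\beta<1$, so $L(s^\beta)\leq\beta s^{\beta-1}f$.

Let $N:=\max v/s^\beta$, which is positive because $v(y)=s(y)$. The function $v-Ns^\beta$ attains its maximum $0$ at some point $\bar x$. If $\bar x\in\partial\Cth$, then \eqref{eq:cap} gives
\[
0\leq\nabla_\mu(v-Ns^\beta)=\tau_{\mu\mu}\ip\mu y-\beta\cot\theta\,v<0,
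\]
which is impossible. So $\bar x$ is an interior point, and there
\[
0\geq L(v-Ns^\beta)\geq f\Bigl(\frac{(a-\beta)v}s-C\Bigr).
\]
Thus $v(\bar x)\leq Cs(\bar x)$, and $N\leq Cs(\bar x)^{1-\beta}\leq CM^{1-\beta}$.
\end{proof}

\begin{theorem}\label{thm:C0}
Every even solution satisfies $1/C\leq s\leq C$ and $|\nabla s|\leq C$. Moreover, $\tau\geq g/C$ at some point $x_0\in\Cth$.
\end{theorem}

\begin{proof}
Choose $y$ with $s(y)=M$, and set
\[
z:=e_{n+1}+\frac{2H}My,\qquad x:=\frac z{|z|}.
\]
Then $|z|\geq1$, and $x\in\Cth$ because the cone over $\Cth$ is convex. By \eqref{eq:support},
\[
2H\leq\ip{X(y)}z\leq|z|\,s(x)=\ip{X(x)}z\leq H+\frac{2H}M\ip{X(x)}y\leq3H.
\]
Hence $\ip{X(x)}y\geq M/2$ and $s(x)\leq3H$. Lemma \ref{lem:key} now gives $M\leq CM^{1-\beta}H^\beta$, so $M\leq CH$. By \eqref{eq:even},
\begin{equation}\label{eq:harnack}
\max s\leq C\min s.
\end{equation}

To fix the scale we compare $s$ with $\ell$, as in \cite{HI25,HHY26}. Let $s/\ell$ attain its minimum $c_0$ at $x_0$. The capillary function $s-c_0\ell\geq0$ vanishes at $x_0$. Its gradient is therefore zero there, even if $x_0\in\partial\Cth$, and its Hessian is non-negative. So at $x_0$ we have
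\[
\tau\geq c_0g,\qquad(c_0\ell)^a\phi^{1/k}=F(\tau)\geq c_0F(I).
\]
Since $a<1$, this gives $c_0\leq C$. The same argument at a maximum point gives $\max s/\ell\geq1/C$. With \eqref{eq:harnack} we obtain $1/C\leq s\leq C$, and then also $c_0\geq1/C$.

Finally, \eqref{eq:support} with $y=e_{n+1}$ and with $y\in\partial\Cth$ gives $0\leq X_{n+1}\leq M$ and $|(X_1,\dots,X_n)|\leq M/\sin\theta$. Hence $|\nabla s|\leq|X|\leq C$.
\end{proof}

\section{Regularity Estimates}\label{sec:regularity}
We work with the largest eigenvalue of $\tau$ instead of its trace, which makes the boundary case immediate.

\begin{lemma}\label{lem:C2}
Every even solution satisfies $\tau\leq Cg$.
\end{lemma}

\begin{proof}
Let the largest eigenvalue of $\tau$ attain its maximum at $\bar x$, with eigenvector $e_1$. Extend $e_1$ by parallel transport along geodesics from $\bar x$. By Theorem \ref{thm:C0},
\[
f+|\nabla f|\leq C,\qquad\nabla^2_{11}f\geq\frac{af}s\tau_{11}-C\geq-C.
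\]
If $\bar x$ is an interior point, then \eqref{eq:Ltau} and the concavity of $F$ give $0\geq L\tau_{11}\geq\tau_{11}\tr\dot F-C$.

If $\bar x\in\partial\Cth$, then $\nabla_\mu\tau_{11}\geq0$. When $e_1$ is tangential, \eqref{eq:tangential} gives $\tau_{\mu\mu}\geq\tau_{11}$, so we may take $e_1=\mu$ in any case. Then \eqref{eq:normal} gives $\tau_{11}\tr\dot F\leq C$.

In both cases $\tau_{11}\leq C$, because $\tr\dot F\geq1$.
\end{proof}

Consequently $\tau$ takes values in $\mathcal K=\{A:0\leq A\leq CI,\ F(A)\geq1/C\}$. This is a compact convex subset of $\Gamma_k$, since its elements have at least $k$ positive eigenvalues. On $\mathcal K$ the function $F$ is concave and uniformly elliptic, and all its derivatives are bounded.

For a concave, uniformly elliptic equation with a linear oblique boundary condition and smooth data, the estimate of Lieberman and Trudinger \cite{LT86} bounds the global $C^{2,\alpha}$ norm of a smooth solution, for some $\alpha\in(0,1)$, in terms of its $C^2$ norm, the ellipticity constants and the data. Together with the Schauder estimates \cite{Lie13}, it gives the following.

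\begin{proposition}\label{prop:regularity}
For every $m$, all even solutions satisfy $\|s\|_{C^m(\Cth)}\leq C_m$, where $C_m$ depends on $m$ and on the same data as $C$.
\end{proposition}

\section{Strict Convexity}\label{sec:convexity}
This is the only estimate that uses \eqref{eq:psi}. It is a quantitative form of the constant rank arguments in \cite{BIS23,HIS25}; see \cite{SW21} for interior estimates of this kind. We handle multiple eigenvalues with the device from the tensor maximum principle of Andrews \cite{And07}.

\begin{theorem}\label{thm:convex}
If \eqref{eq:psi} holds, then every even solution satisfies $\tau\geq g/C$.
\end{theorem}

\begin{proof}
Let $0<\lambda_1\leq\dots\leq\lambda_n$ be the eigenvalues of $\tau$. With $x_0$ from Theorem \ref{thm:C0}, put $\rho(x):=1-\ip x{x_0}$. Then $0\leq\rho\leq2\sin^2\theta$ and, using \eqref{eq:cap},
\begin{equation}\label{eq:rho}
\nabla^2\rho=(1-\rho)g,\qquad|\nabla\rho|^2=\rho(2-\rho)\geq2\cos^2\theta\,\rho,\qquad\nabla_\mu\rho\geq\cot\theta\,\rho.
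\end{equation}
For $\Lambda\geq1$, let $\lambda_1e^{\Lambda\rho}$ attain its minimum $\varepsilon>0$ at $\bar x$, and set
\[
w:=\varepsilon e^{-\Lambda\rho},\qquad W:=\tau-wg\geq0.
\]
In an eigenframe at $\bar x$ we have $\tau_{11}=\lambda_1=w$, that is, $W(e_1,\cdot)=0$. We claim that
\begin{equation}\label{eq:claim}
\rho(\bar x)\leq C/\Lambda,\qquad\text{with $C$ independent of $\Lambda$.}
\end{equation}
This implies the theorem. Indeed, $|\bar x-x_0|^2=2\rho(\bar x)$, and $\lambda_1$ is uniformly Lipschitz by Proposition \ref{prop:regularity}. So for a fixed large $\Lambda$ we have $\lambda_1(\bar x)\geq\lambda_1(x_0)/2\geq1/C$, and then $\lambda_1\geq e^{-2\Lambda}\lambda_1(\bar x)$ everywhere.

\emph{Case 1: $\bar x\in\partial\Cth$.} By the second condition in \eqref{eq:psi},
\[
\nabla_\mu f+\cot\theta\,f=(1+a)f\,(\cot\theta-\nabla_\mu\log\psi)\geq0.
\]
Hence $\nabla_\mu\tau_{11}\geq-Cw$ at $\bar x$. This follows from \eqref{eq:normal} and uniform ellipticity if $e_1=\mu$, and from \eqref{eq:tangential} otherwise. On the other hand, $\nabla_\mu W_{11}\leq0$ at $\bar x$, so by \eqref{eq:rho},
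\[
-Cw\leq\nabla_\mu\tau_{11}\leq\nabla_\mu w\leq-\Lambda\cot\theta\,\rho\,w.
\]
This is \eqref{eq:claim}.

\emph{Case 2: $\bar x$ is an interior point.} Let $B$ be the matrix $\nabla_1\tau(\bar x)$ with its first row and column replaced by zero. Choose a local vector field $\xi$ with $\xi=e_1$ and $\nabla_i\xi=-\sum_jB_{ij}\lambda_j^{-1}e_j$ at $\bar x$. The function $W(\xi,\xi)\geq0$ vanishes at $\bar x$, and all further computations take place at this point. The first derivatives give $\nabla_1\tau_{1i}=\nabla_i\tau_{11}=\nabla_iw$, so
\begin{equation}\label{eq:B}
|\nabla_1\tau-B|\leq2|\nabla w|.
\end{equation}
Since $\nabla_iW_{1j}=B_{ij}$ for $i,j\geq2$, and $W_{jj}\leq\lambda_j$, the second derivatives give
\[
0\leq L\bigl(W(\xi,\xi)\bigr)=LW_{11}-\sum_{i,j}F^{ii}B_{ij}^2\Bigl(\frac4{\lambda_j}-\frac{2W_{jj}}{\lambda_j^2}\Bigr)\leq L\tau_{11}-Lw-2\dot F(B\tau^{-1}B).
\]
The quantities $\nabla\tau$, $\dot F$, $\ddot F$ and $1/f$ are bounded by Section \ref{sec:regularity}. By \eqref{eq:B}, the terms $\ddot F(\nabla_1\tau,\nabla_1\tau)$ and $(\nabla_1f)^2=\dot F(\nabla_1\tau)^2$ therefore differ from $\ddot F(B,B)$ and $\dot F(B)^2$ by at most $C|\nabla w|$. Using \eqref{eq:Ltau} and then \eqref{eq:inverse}, we find
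\begin{align*}
Lw&\leq\nabla^2_{11}f-f-\ddot F(B,B)-2\dot F(B\tau^{-1}B)+C(w+|\nabla w|)\\
&\leq\nabla^2_{11}f-f-2(\nabla_1f)^2/f+C(w+|\nabla w|)\\
&=-f^2\,\tau_{11}[1/f]+C(w+|\nabla w|).
\end{align*}
Since $1/f=\psi^{1+a}s^{-a}$, direct differentiation and the first condition in \eqref{eq:psi} give
\[
f\,\tau_{11}[1/f]=(1+a)\frac{\tau_{11}[\psi]}\psi-a\frac{\tau_{11}}s+a(1+a)\Bigl(\nabla_1\log\frac\psi s\Bigr)^2\geq-Cw.
\]
Hence $Lw\leq C\Lambda w$. But \eqref{eq:rho} and uniform ellipticity give $Lw\geq(\Lambda^2\rho/C-C\Lambda)w$, and \eqref{eq:claim} follows.
\end{proof}

\section{Existence and uniqueness}\label{sec:existence}
We need one more fact. Its proof, given at the end of the section, does not use the preceding estimates.

\begin{proposition}\label{prop:unique}
Let $\phi\in C^\infty(\Cth)$ be positive.
\begin{enumerate}[(i)]
\item Problem \eqref{eq:main} has at most one solution.
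\item If $s$ is a solution and a smooth capillary function $w$ satisfies the linearized equation $\sigma_k^{ij}(\tau[s])\tau_{ij}[w]=(p-1)s^{p-2}\phi\,w$, then $w\equiv0$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Uniqueness follows from \eqref{eq:even} and part (i). For existence, put $\gamma:=a/(1+a)\in(0,1)$. Since $x_{n+1}\geq\cos\theta$, we have $|\nabla\ell|^2=\cos^2\theta\,(1-x_{n+1}^2)\leq\ell$. Hence
\[
\ell^{2-\gamma}\tau[\ell^\gamma]=\gamma\ell g+(1-\gamma)\ell^2g-\gamma(1-\gamma)\nabla\ell\otimes\nabla\ell\geq0,\qquad\nabla_\mu\ell^\gamma=\gamma\cot\theta\,\ell^\gamma.
\]
So $\ell^\gamma$ satisfies \eqref{eq:psi}, and so do the positive even functions
\[
\psi_t:=(1-t)\ell^\gamma+t\psi,\qquad t\in[0,1].
\]
Let $J$ be the set of $t$ for which \eqref{eq:main} has a solution with $\phi_t:=\psi_t^{-(p+k-1)}$ in place of $\phi$. Any such solution is even, by part (i) applied to it and its reflection. Since $\phi_0=\ell^{1-p}$, a constant multiple of $\ell$ is a solution for $t=0$. Thus $0\in J$.

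The estimates of Theorem \ref{thm:C0}, Proposition \ref{prop:regularity} and Theorem \ref{thm:convex} are uniform in $t$. By the Arzel\`a--Ascoli theorem, $J$ is closed.

At a solution, the linearization of $s\mapsto\sigma_k(\tau[s])-s^{p-1}\phi_t$ is uniformly elliptic with smooth coefficients. By linear Schauder theory \cite{Lie13}, it is a Fredholm operator of index zero from the capillary functions in $C^{2,\alpha}(\Cth)$ to $C^\alpha(\Cth)$, and its kernel consists of smooth functions. By part (ii) it is invertible. The implicit function theorem gives $C^{2,\alpha}$ solutions for nearby $t$. They still satisfy $s>0$ and $\tau[s]>0$, and they are smooth by elliptic regularity. Hence $J$ is open in $[0,1]$, and $1\in J$.
\end{proof}

It remains to prove Proposition \ref{prop:unique}. All integrals below are taken over $\Cth$. Let $u,v,w$ be smooth capillary functions and $1\leq m\leq n$. The tensor $\sigma_m^{ij}=\sigma_m^{ij}(\tau[u])$ is divergence free \cite{Rei73} and has $\mu$ as an eigenvector on $\partial\Cth$. Therefore
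\begin{equation}\label{eq:symmetric}
\int\bigl(v\,\sigma_m^{ij}\tau_{ij}[w]-w\,\sigma_m^{ij}\tau_{ij}[v]\bigr)=\int_{\partial\Cth}\sigma_m^{\mu\mu}(v\nabla_\mu w-w\nabla_\mu v)=0.
\end{equation}
In particular, taking $v=u$,
\begin{equation}\label{eq:parts}
\int u\,\sigma_m^{ij}(\tau[u])\tau_{ij}[w]=m\int w\,\sigma_m(\tau[u]).
\end{equation}
The next lemma is the Bochner argument of Shenfeld and van Handel \cite{SvH19}, carried out on the cap.

\begin{lemma}\label{lem:gap}
Let $2\leq m\leq n$, and let $u>0$ and $w\not\equiv0$ be smooth capillary functions with $\tau[u]>0$. If $\sigma_m^{ij}(\tau[u])\tau_{ij}[w]=m\lambda\,\sigma_m(\tau[u])\,w/u$ for a constant $\lambda$, then $\lambda\notin(0,1)$.
\end{lemma}

\begin{proof}
Replace $u$ by $u+tw$ in \eqref{eq:parts} and differentiate at $t=0$. Using the concavity of $\sigma_m^{1/m}$, we obtain
\[
(m-1)\int w\,\sigma_m^{ij}\tau_{ij}[w]=\int u\,\ddot\sigma_m(\tau[w],\tau[w])\leq\frac{m-1}m\int\frac u{\sigma_m}\bigl(\sigma_m^{ij}\tau_{ij}[w]\bigr)^2.
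\]
Substituting the equation for $w$ and dividing by $m(m-1)\int\sigma_mw^2/u$ gives $\lambda\leq\lambda^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:unique}]
\emph{Case 1: $k\geq2$.} Part (ii) is Lemma \ref{lem:gap} with $m=k$, $u=s$ and $\lambda=a$. For (i) we use the integral method of Chern \cite{Che59}. Let $u,v$ be solutions and set $b:=a(k-1)>0$, so that $p-1=a+b$. By \eqref{eq:parts} and \eqref{eq:garding},
\[
\int vu^{a+b}\phi=\frac1k\int u\,\sigma_k^{ij}(\tau[u])\tau_{ij}[v]\geq\int u\,F(\tau[u])^{k-1}F(\tau[v])=\int u^{1+b}v^a\phi.
\]
Adding the same inequality with $u$ and $v$ exchanged, we get
\[
\int(uv)^a(u^{1-a}-v^{1-a})(u^b-v^b)\,\phi\leq0.
\]
The integrand is positive wherever $u\neq v$, so $u=v$.

\emph{Case 2: $k=1$.} By \eqref{eq:symmetric}, the form $Q(v,w):=\int v(\Delta w+nw)$ is symmetric on smooth capillary functions. Consider the self-adjoint Robin eigenvalue problem $\Delta w+nw=n\lambda w/\ell$. The positive function $\ell$ is an eigenfunction with $\lambda=1$, so this eigenvalue is the largest and is simple. As $n\geq2$, Lemma \ref{lem:gap} applies with $m=2$ and $u=\ell$, and shows that all other eigenvalues are non-positive. Hence $Q$ is not positive definite on any two-dimensional subspace.

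Suppose that $u\neq v$ are solutions. They are not proportional, since $p\neq2$. By H\"older's inequality,
\[
0<Q(u,v)=\int uv^{p-1}\phi<Q(u,u)^{\frac1p}Q(v,v)^{1-\frac1p}.
\]
Multiplying by the same inequality with $u$ and $v$ exchanged gives $Q(u,v)^2<Q(u,u)Q(v,v)$. So $Q$ is positive definite on the span of $u$ and $v$, a contradiction. This proves (i).

Suppose that $w\not\equiv0$ is as in (ii), so that $\Delta w+nw=as^{a-1}\phi\,w$. Then $Q(w,w)>0$, $Q(s,s)>0$ and
\[
Q(s,w)=a\int s^a\phi\,w=aQ(w,s).
\]
Since $a\neq1$, we have $Q(s,w)=0$. So $s$ and $w$ span a plane on which $Q$ is positive definite, again a contradiction.
\end{proof}

\begin{thebibliography}{MWWX25}
\bibitem[And07]{And07} B. Andrews, \emph{Pinching estimates and motion of hypersurfaces by curvature functions}, J. Reine Angew. Math. \textbf{608} (2007), 17--33.

\bibitem[BIS23]{BIS23} P. Bryan, M. N. Ivaki, J. Scheuer, \emph{Constant rank theorems for curvature problems via a viscosity approach}, Calc. Var. Partial Differential Equations \textbf{62} (2023).

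\bibitem[Che59]{Che59} S.-S. Chern, \emph{Integral formulas for hypersurfaces in Euclidean space and their applications to uniqueness theorems}, J. Math. Mech. \textbf{8} (1959), 947--955.

\bibitem[Gua23]{Gua23} P. Guan, \emph{A weighted gradient estimate for solutions of $L^p$ Christoffel--Minkowski problem}, Math. Eng. \textbf{5} (2023).

\bibitem[GM03]{GM03} P. Guan, X.-N. Ma, \emph{The Christoffel--Minkowski problem I: Convexity of solutions of a Hessian equation}, Invent. Math. \textbf{151} (2003), 553--577.

\bibitem[GX18]{GX18} P. Guan, C. Xia, \emph{$L^p$ Christoffel--Minkowski problem: the case $1<p<k+1$}, Calc. Var. Partial Differential Equations \textbf{57} (2018).

\bibitem[HMS04]{HMS04} C. Hu, X.-N. Ma, C. Shen, \emph{On the Christoffel--Minkowski problem of Firey's $p$-sum}, Calc. Var. Partial Differential Equations \textbf{21} (2004), 137--155.

\bibitem[HHY26]{HHY26} J. Hu, Y. Hu, B. Yang, \emph{Capillary John ellipsoid theorem with applications to capillary curvature problems}, arXiv:2603.27252.

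\bibitem[HI24]{HI24} Y. Hu, M. N. Ivaki, \emph{Prescribed $L_p$ curvature problem}, Adv. Math. \textbf{442} (2024).

\bibitem[HI25]{HI25} Y. Hu, M. N. Ivaki, \emph{Capillary $L_p$-Christoffel--Minkowski problem}, arXiv:2512.15464.

\bibitem[HI26]{HI26} Y. Hu, M. N. Ivaki, \emph{Capillary $L_p$-curvature problem}, arXiv:2602.21832.

\bibitem[HIS25]{HIS25} Y. Hu, M. N. Ivaki, J. Scheuer, \emph{Capillary Christoffel--Minkowski problem}, arXiv:2504.09320.

\bibitem[Lie13]{Lie13} G. M. Lieberman, \emph{Oblique derivative problems for elliptic equations}, World Scientific, 2013.

\bibitem[LT86]{LT86} G. M. Lieberman, N. S. Trudinger, \emph{Nonlinear oblique boundary value problems for nonlinear elliptic equations}, Trans. Amer. Math. Soc. \textbf{295} (1986), 509--546.

\bibitem[Lut93]{Lut93} E. Lutwak, \emph{The Brunn--Minkowski--Firey theory I: Mixed volumes and the Minkowski problem}, J. Differential Geom. \textbf{38} (1993), 131--150.

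\bibitem[MWW25]{MWW25} X. Mei, G. Wang, L. Weng, \emph{The capillary Christoffel--Minkowski problem}, arXiv:2512.16655.

\bibitem[MWWX25]{MWWX25} X. Mei, G. Wang, L. Weng, C. Xia, \emph{Alexandrov--Fenchel inequalities for convex hypersurfaces in the half-space with capillary boundary II}, Math. Z. \textbf{310} (2025).

\bibitem[Rei73]{Rei73} R. C. Reilly, \emph{Variational properties of functions of the mean curvatures for hypersurfaces in space forms}, J. Differential Geom. \textbf{8} (1973), 465--477.

\bibitem[SvH19]{SvH19} Y. Shenfeld, R. van Handel, \emph{Mixed volumes and the Bochner method}, Proc. Amer. Math. Soc. \textbf{147} (2019), 5385--5402.

\bibitem[SW21]{SW21} G. Sz\'ekelyhidi, B. Weinkove, \emph{Weak Harnack inequalities for eigenvalues and constant rank theorems}, Comm. Partial Differential Equations \textbf{46} (2021), arXiv:2010.10692.
\end{thebibliography}
\end{document}
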